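\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Threshold Secret Sharing Requires Extractable Randomness\\ Exactly When the Threshold Grows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bosley and Dodis showed that any imperfect source of randomness that suffices for encrypting long messages admits a deterministic extractor, and asked whether secret sharing has the same property. Aggarwal recently gave a negative answer for two shares, and extended his construction to the two extreme thresholds.

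We answer the question for $t$-out-of-$k$ sharing of long secrets, for all $t$ and $k$. Unlike in the case of two shares, the answer for large thresholds is positive. For $t\ge4$, the smallest bias that can be guaranteed for one extracted bit is $\binom{\min\{k,2t\}}{t-1}^{-\Theta(1)}$, and for $t\le 3$ it is $\Theta(1)$. So it tends to zero if and only if $t$ tends to infinity. It is $\Theta(1/\sqrt k)$ for $k$-out-of-$k$ sharing and $2^{-\Theta(k)}$ for the majority threshold.

We then consider long outputs. For every fixed $\eta>0$, a source that suffices for sharing $b$ bits yields about $(1-\eta)b$ bits with error $O(t^{-1/3})$, and with error $2^{-\Omega(t)}$ if $k-t=\Omega(t)$. The proofs carry the zero-mean criterion of Beigi, Etesami and Gohari from generalized Santha-Vazirani sources to sources that are sampled only once.
\end{abstract}

\section{Introduction}

Cryptographic schemes are usually analyzed with uniformly random keys, while physical generators offer weaker guarantees. An imperfect \emph{source} is modeled as a set of distributions, and a scheme has to be secure under each of them. The source is \emph{extractable} if one deterministic function turns all of these distributions into nearly uniform bits. An extractable source is as useful as true randomness. A basic question is whether privacy can be obtained from any other kind of source.

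Entropy is not enough. The sources of Santha and Vazirani (SV) \cite{SV} have high entropy, and yet they support neither encryption nor secret sharing \cite{DOPS}. For one-bit messages extractability is not needed either: Dodis and Spencer \cite{DS} separated encryption from extraction, and Dodis, Pietrzak and Przydatek \cite{DPP} separated secret sharing from encryption. Long messages behave differently. Bosley and Dodis \cite{BD} proved that an $n$-bit source that suffices for encrypting $b$ bits yields about $b-\log n$ nearly uniform bits. They asked whether the same is true of secret sharing.

Aggarwal, Chung, Obremski and Ribeiro \cite{ACOR} answered positively for $2$-out-of-$2$ schemes that are in addition leakage-resilient or non-malleable. They also considered the problem for general thresholds, and studied reductions between different thresholds. Recently Aggarwal \cite{Agg} settled the case of two shares in the negative. He constructs a source on $b+2$ bits that supports perfect $2$-out-of-$2$ sharing of $b$ bits, and from which every extracted bit can be forced to statistical distance $1/6$ from uniform. He also extends the construction to $2$-out-of-$k$ and $k$-out-of-$k$ sharing.

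One might conclude that secret sharing has no need of true randomness. We show that this is so only when the threshold is bounded.

\vspace{.2in}\noindent
{\bf Deterministic extractors from threshold schemes.}
In a $t$-out-of-$k$ scheme any $t$ shares determine the secret, and any $t-1$ shares reveal nothing about it. We assume no other property of the scheme. We show that a source that supports $k$-out-of-$k$ sharing of long secrets has a one-bit extractor of bias $O(1/\sqrt k)$. For the majority threshold the bias is $2^{-\Omega(k)}$. Moreover, as $t$ grows one can extract $(1-o(1))b$ bits with vanishing error, just as for encryption. To our knowledge these are the first theorems that derive extraction from ordinary threshold secret sharing.

\vspace{.2in}\noindent
{\bf Sources that resist extraction.}
For every $t$ and $k$ we construct a source that supports perfect $t$-out-of-$k$ sharing, with keys of length linear in the secret, on which every one-bit extractor has bias at least
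$$\max\Big\{\tfrac1{80}\tbinom{k}{t-1}^{-1/2},\ 2^{-10t-6}\Big\}.$$
This matches our extractors up to a constant factor when $k-t$ is fixed, and up to a constant in the exponent in general. The second term does not depend on $k$, so adding parties without raising the threshold never forces extractability. For $t=2$ and $t=k$ the existence of non-extractable sources is due to Aggarwal \cite{Agg}, and for $t=k=2$ his constant is better than ours. Our contribution on this side is a bound for all thresholds that meets the upper bound.

\vspace{.2in}\noindent
{\bf Example.}
Take $t=k=4$. Hash each share to a triple of signs, at random but subject to one condition: for $i\le3$ the $i$-th sign of party $i$ is $+1$, and the three signs of party $4$ have product $+1$. Let $(a_1,a_2,a_3)$ be the coordinatewise product of the four triples, and consider the bit
$$\mathrm{maj}(a_1,a_2,a_3)=\tfrac12(a_1+a_2+a_3-a_1a_2a_3).$$
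Each term on the right ignores one party. By privacy, the mean of this bit therefore does not depend on the secret, and we may compute it with a random secret. With the key fixed and the secret random, some share is unpredictable, and its triple is essentially uniform. This cancels three of the four terms. So the bias is at most about $1/2$, whatever the scheme and the source.

\vspace{.2in}\noindent
{\bf Proof techniques.}
Our starting point is the work of Beigi, Etesami and Gohari \cite{BEG} on generalized SV sources. They show that extraction is governed by the real functions $\psi$ that have mean zero under every distribution available to the adversary. Their extractor adds up such a function over many samples and stops the resulting martingale, which gives a zero-mean function that is almost two-valued.

Privacy is a system of linear equations on the distribution of the key, so it supplies a space of zero-mean functions. These come from functions of the shares of \emph{degree} at most $t-1$; the link between degree and secret sharing is familiar from \cite{BIVW}. We have only one sample, so there is no martingale to stop. We obtain two-valued functions from an identity for quadratic forms, which is the one behind bent functions \cite{Rot}. Sharing a fixed secret, comparing it with a random one, and hashing are steps taken from \cite{BD}. The functions we need turn out to be low-degree extractors for symbol-fixing sources \cite{KZ}.

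For the lower bound we control the largest and the smallest probability of an output simultaneously, as in \cite{BEG}. By duality a good extractor is sandwiched between two zero-mean functions (compare \cite{Baz}). We build a scheme in which any two coalitions have tiny maximal correlation given the shares they have in common. Maximal correlation conditioned on common data is also the obstruction in the distributed setting of \cite{BEG}. Our scheme starts from a function that is hard for number-on-the-forehead protocols \cite{BNS}, as do the leakage-resilient schemes of \cite{KMS}. The problem then reduces to one about Boolean functions on a product space, which we solve with a form of the Kindler-Safra theorem \cite{KS,KK}.

\vspace{.2in}\noindent
{\bf Notations.}
Logarithms are to base two. Throughout, $2\le t\le k$ and $d=t-1$. The family of $d$-element subsets of $[k]$ is $\cT$, and $K=|\cT|$. There are $M=2^b$ secrets. We view them both as elements of $\F_2^b$ and as the integers $0,\dots,M-1$, and $\E_m$ is the average over them. The restriction of a tuple $y$ to a set $A$ of coordinates is $y_A$.

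A real function $G$ on $\cY=\Sigma_1\times\dots\times\Sigma_k$ has \emph{degree at most $d$} if $G(y)=\sum_{T\in\cT}g_T(y_T)$. It has \emph{weight at most $L$} if the $g_T$ can be chosen with $\sum_T\max|g_T|\le L$. All sets of keys and shares are finite.

\section{Extracting one bit}

\begin{definition}[Threshold scheme]
A $t$-out-of-$k$ scheme for $b$-bit secrets with $n$-bit keys consists of a set $\cX\subseteq\{0,1\}^n$ and, for each key $x\in\cX$ and secret $m$, a tuple of shares $x(m)\in\cY$. For each set $U$ of $t$ parties, some function must recover $m$ from $x(m)_U$ for all $x$ and $m$.

A \emph{source} is a non-empty set $\cS$ of distributions on $\cX$. The scheme is \emph{$\epsilon$-private} for $\cS$ if, for all $D\in\cS$, $T\in\cT$ and $m,m'$, the distributions of $x(m)_T$ and $x(m')_T$ under $x\sim D$ are within statistical distance $\epsilon$. It is \emph{perfectly private} if $\epsilon=0$.
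\end{definition}

\begin{definition}[Optimal bias]
The \emph{bias} of $f:\cX\to\{\pm1\}$ on $\cS$ is $\sup_{D\in\cS}|\E_D f|$. Let $\beta(\cS)$ be its minimum over all $f$. Define
$$B(t,k)=\limsup_{n\to\infty}\ \sup\ \beta(\cS),$$
where the supremum is over the $n$-bit sources for which some $t$-out-of-$k$ scheme with $b\ge\log^2n$ is perfectly private.
\end{definition}

The bias is twice the worst statistical distance from a uniform bit. The choice of $\log^2n$ is immaterial: the bounds below hold with any function that is $\omega(\log n)$ and $o(n)$.

\subsection{An upper bound on the bias}

\begin{theorem}\label{thm:upper}
Let $q\ge2$ be a power of two and $s$ an integer with $1\le s\le k-t+1$ and $s(q^2-1)\le t-1$. Let $0<\tau<1$. Suppose that a $t$-out-of-$k$ scheme is $\epsilon$-private for $\cS$ and that $b\ge Ct\log(tn/\tau)$, where $C$ is an absolute constant. Then
$$\beta(\cS)\le q^{-s}+4\tau+2q^s\epsilon.$$
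\end{theorem}

Discarding parties preserves correctness and privacy. So in this subsection we assume that $k=t-1+s\le 2t$. A function then has degree at most $d$ if it is a sum of terms each of which ignores $s$ parties.

We need three lemmas. The first produces the zero-mean functions.

\begin{lemma}\label{lem:zero}
Let $G$ have degree at most $d$ and weight at most $L$, and put
$$\psi(x)=G(x(0))-\E_mG(x(m)).$$
Then $|\E_D\psi|\le2L\epsilon$ for all $D\in\cS$.
\end{lemma}

\begin{proof}
By privacy, $|\E_Dg_T(x(0)_T)-\E_Dg_T(x(m)_T)|\le2\epsilon\max|g_T|$. Sum over $T$ and average over $m$.
\end{proof}

The second lemma lets us treat unpredictable shares as independent and uniform. For a key $x$, a secret $m$ and $A\subseteq[k]$, let
$$h_{x,m}(A)=-\log\Pr_{m'}[x(m')_A=x(m)_A],$$
where $m'$ is uniform. Put $\lambda=\log(k(n+1)/\tau^2)$. Call party $i$ \emph{light} for $(x,m)$ if $h_{x,m}(\{i\})\ge\lambda$, and \emph{heavy} otherwise.

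\begin{lemma}\label{lem:hash}
Let $\mathcal Z$ be a finite set of labels, and let $\Phi_{x,m}:\mathcal Z^k\to[0,1]$ be given for all $x,m$. Take the expectation of $\Phi_{x,m}$ over independent uniform labels of the light parties, and let $\bar\Phi_{x,m}$ be its maximum over the labels of the heavy parties.

Choose independent uniformly random functions $z_i:\Sigma_i\to\mathcal Z$, and write $z(y)=(z_i(y_i))_i$. With probability greater than $1/2$, every key $x$ satisfies
$$\E_m\Phi_{x,m}(z(x(m)))\le\E_m\bar\Phi_{x,m}+\tau.$$
\end{lemma}

\begin{proof}
Fix $x$. Whether a party is light depends only on the value of its share. Condition on the labels of all heavy values. The left side then has expectation at most $\E_m\bar\Phi_{x,m}$.

Changing the label of one light value changes the left side by at most the fraction of secrets for which that value occurs. These fractions are at most $2^{-\lambda}$ and add up to at most $k$. By McDiarmid's inequality the failure probability is at most $\exp(-2\tau^22^\lambda/k)<2^{-n-1}$. A union bound over the keys finishes the proof.
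\end{proof}

The third lemma generalizes the example of the introduction. A \emph{block} is a set of $q^2$ parties, indexed by $j=(j_1,j_2)\in\F_q^2$, with labels $z_j\in\F_q^2$. Put
$$(u,u')=\sum_iz_i,\qquad c=uu'+\sum_i\langle z_i,i\rangle,\qquad v_j=j_1j_2+\sum_i\langle z_i,i+j\rangle.$$
We call $c$ the \emph{value} of the block. Since the characteristic is two, $v_j$ does not depend on $z_j$. Fix a non-trivial additive character $\chi:\F_q\to\{\pm1\}$.

\begin{lemma}\label{lem:block}
For all labels and all $a\in\F_q$,
\begin{equation}\label{eq:block}
\one[c=a]=\sum_j\frac1q\Big(\one[v_j=a]-\frac{q-1}{q^2}\Big),\qquad \chi(c)=\sum_j\frac{\chi(v_j)}q.
\end{equation}
Suppose that some labels are independent and uniform, and the others are fixed. If at least one is uniform, then $\Pr[c=a]\le2/q$. If exactly one is uniform, then $|\E\chi(c)|=1/q$. If at least two are uniform, then $\E\chi(c)=0$.
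\end{lemma}

\begin{proof}
Expanding the product shows that
$$v_j=c+(j_1+u')(j_2+u).$$
As $j$ varies, $v_j$ therefore equals $c$ exactly $2q-1$ times, and equals each other element $q-1$ times. This gives \eqref{eq:block}.

If $z_j$ is uniform and the other labels are fixed, then $v_j$ is fixed and $(u,u')$ is uniform. So $c$ is $v_j$ plus a product of two independent uniform elements. Hence $\Pr[c=a]\le2/q$ and $\E\chi(c)=\chi(v_j)/q$. If a second label is uniform, then $v_j$ is uniform and this averages to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $sq^2\le k$, so we can form $s$ disjoint blocks. Call their values $c_1,\dots,c_s$. Give every party a label in $\F_q^2$, and define
$$F(z)=\prod_{g=1}^s\chi(c_g)\prod_{i\text{ in no block}}\chi(z_{i,1})\in\{\pm1\}.$$
By \eqref{eq:block}, $F$ is a sum of $q^{2s}$ terms of absolute value $q^{-s}$, each ignoring one party from every block. So $F$ has degree at most $d$ and weight at most $q^s$.

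Suppose that at least $s$ labels are independent and uniform, and the rest are fixed. If one of the uniform labels lies in no block, or two lie in the same block, then $\E F=0$. Otherwise each block contains exactly one, and $|\E F|=q^{-s}$.

For a fixed key, each party has at most $2^\lambda$ heavy values, and $t$ shares determine the secret. So at most $2^k2^{t\lambda}\le\tau M$ secrets have $t$ or more heavy parties. Every other secret has at least $s$ light parties.

Apply Lemma~\ref{lem:hash} to $\one[F=1]$ and to $\one[F=-1]$. In both cases $\E_m\bar\Phi_{x,m}\le(1+q^{-s})/2+\tau$. We obtain functions $z_i$ such that $G(y)=F(z(y))$ satisfies
$$|\E_mG(x(m))|\le q^{-s}+4\tau\qquad\text{for every key }x.$$
Let $f(x)=G(x(0))$. The function $\psi$ of Lemma~\ref{lem:zero} is everywhere within $q^{-s}+4\tau$ of $f$, and $|\E_D\psi|\le2q^s\epsilon$ for all $D\in\cS$.
\end{proof}

\subsection{A lower bound on the bias}

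\begin{theorem}\label{thm:lower}
For all $2\le t\le k$ and $b\ge1$ there are a $t$-out-of-$k$ scheme for $b$-bit secrets with $n=O_k(b)$, and a source $\cS$ for which it is perfectly private, such that
$$\beta(\cS)>\max\Big\{\frac1{80\sqrt K},\ 2^{-10t-6}\Big\}.$$
\end{theorem}

We first describe the scheme. For fixed $k$, sharing and reconstruction take polynomial time.

\vspace{.2in}\noindent
{\bf The shares.}
Let $\kappa\ge b$, and let $\pi:\F_{2^\kappa}\to\F_2^b$ be linear and onto. For each set $U$ of $t$ parties and each $i\in U$, the share of party $i$ contains a pair $(u_{U,i},w_{U,i})\in\F_{2^\kappa}^*\times\F_2^b$. Let $\cY$ be the set of all such tuples, and put
$$Q_U(y)=\sum_{i\in U}w_{U,i}+\pi\Big(\prod_{i\in U}u_{U,i}\Big),\qquad \cY_m=\{y:\ Q_U(y)=m\text{ for all }U\}.$$
The shares of $m$ will always lie in $\cY_m$, so any $t$ parties can reconstruct it.

From now on $\E$, $\Pr$ and the $L^2$ norm $\|\cdot\|$ refer to the uniform distribution on $\cY$, and $\E^m$ refers to the uniform distribution on $\cY_m$. The corresponding conditional expectations given $y_T$ are $\E_T$ and $\E^m_T$.

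\begin{lemma}\label{lem:quasi}
Let $0<\rho<1$. For a suitable $\kappa=O_k(b+\log(1/\rho))$, the following hold for all $m$ and all $T,T'\in\cT$.
\begin{enumerate}
\item[(a)] If $y$ is uniform on $\cY_m$, then $y_T$ is uniform.
\item[(b)] If $g$ depends only on $y_T$ and $g'$ only on $y_{T'}$, then $|\E^m[gg']-\E[gg']|\le\rho\|g\|\|g'\|$.
\item[(c)] Every set of the form $\bigcap_{T\in\cT}\{y:y_T\in Z_T\}$ that has probability greater than $\rho$ meets $\cY_m$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:quasi}. Part (b) bounds the maximal correlation of two coalitions given their common shares.

\vspace{.2in}\noindent
{\bf The keys.}
A \emph{pad} is a pair $p=(T,y)\in\cT\times\cY_0$. Let $p(m)$ be obtained from $y$ by adding $m$ to $w_{U,\min(U\setminus T)}$ for every $U$. For fixed $T$ and $m$, this is a bijection from $\cY_0$ to $\cY_m$ that leaves $y_T$ unchanged.

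A key is a tuple $x=(p,p',m^*,y^*)$, where $p,p'$ are pads and $y^*\in\cY_{m^*}$. Its shares are
$$x(m)=\begin{cases}p(m)&m<m^*,\\ y^*&m=m^*,\\ p'(m)&m>m^*.\end{cases}$$
A key can be written with $O_k(\kappa)$ bits. Let $\cS$ consist of all distributions on keys under which the scheme is perfectly private. By Lemma~\ref{lem:quasi}(a), it contains every distribution under which each $x(m)$ is uniform on $\cY_m$.

An extractor for $\cS$ may use the whole key in an arbitrary way. The next proposition, proved in Appendix~\ref{app:reduction}, replaces it by a function on the product space $\cY$.

\begin{proposition}\label{prop:reduction}
Let $0<\beta\le1/100$. There is $\rho_0>0$, depending only on $k$ and $\beta$, such that the following holds when $\rho=\rho_0/M$. If $\beta(\cS)\le\beta$, then there are $F:\cY\to\{\pm1\}$ and a function $G$ of degree at most $d$ with
$$\E|F-G|\le40\beta,\qquad \max_{T\in\cT}\|\E_TG\|\le40\beta,\qquad \E\max_{|T|\le d}|\E_TF|\le40\beta.$$
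\end{proposition}

For the bound that is independent of $k$ we need one more fact, proved in Appendix~\ref{app:boolean}. It is in the spirit of Bourgain's theorem on functions of small total influence \cite{Bou}.

\begin{proposition}\label{prop:boolean}
On any finite product probability space, let $F$ be $\{\pm1\}$-valued and let $G$ have degree at most $d\ge1$. If $\E|F-G|\le\alpha$ and $\E\max_{|T|\le d}|\E_TF|\le\alpha$, then $\alpha>2^{-10d-10}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\beta$ be the maximum in the statement. Since $K\ge2$, we have $\beta\le1/100$. Choose $\rho$ as in Proposition~\ref{prop:reduction}, so that $\kappa$ and $n$ are $O_k(b)$. Suppose that $\beta(\cS)\le\beta$, and take $F$ and $G$ from that proposition.

If $\beta=2^{-10t-6}$, then $40\beta<2^{-10d-10}$, which contradicts Proposition~\ref{prop:boolean}.

Otherwise $\beta=1/(80\sqrt K)$. Write $G=\sum_{|S|\le d}G^{=S}$ for the orthogonal (Hoeffding) decomposition \cite[Chapter 8]{OD}. Since $\E_TG=\sum_{S\subseteq T}G^{=S}$, every function of degree at most $d$ satisfies
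\begin{equation}\label{eq:parseval}
\|G\|^2\le\sum_{T\in\cT}\|\E_TG\|^2.
\end{equation}
Therefore $\frac12<1-40\beta\le\E|G|\le\|G\|\le40\beta\sqrt K=\frac12$, a contradiction.
\end{proof}

Combining the two theorems gives our main result.

\begin{corollary}\label{cor:main}
Let $K_0=\binom{\min\{k,2t\}}{t-1}$.
\begin{enumerate}
\item[(i)] If $4\le t\le k$, then $K_0^{-12}\le B(t,k)\le K_0^{-1/24}$. If $t\le3$, then $B(t,k)\ge2^{-36}$.
\item[(ii)] We have $\frac1{80\sqrt k}\le B(k,k)\le\frac2{\sqrt k}$. For fixed $s$, $B(k-s+1,k)=\Theta(k^{-s/2})$.
\item[(iii)] Along any sequence of pairs $(t,k)$, $B(t,k)\to0$ if and only if $t\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $1\le s\le\min\{k-t+1,d/3\}$, and let $q\ge2$ be the largest power of two with $q^2\le1+d/s$. Then $q^4\ge4q^2>1+d/s$. Theorem~\ref{thm:upper} with $\tau=1/n$ gives
\begin{equation}\label{eq:B}
B(t,k)\le q^{-s}\le\min\{R^{-1/4},\,2^sR^{-1/2}\},\qquad R=(1+d/s)^s.
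\end{equation}

For (i), take $s$ as large as possible. If $s=k-t+1$, then $K_0\le(ek/s)^s\le R^2$. If $s=\lfloor d/3\rfloor$, then $K_0\le4^t\le4^{6s}\le R^6$. This proves the upper bound. The lower bounds follow from Theorem~\ref{thm:lower}, because for $t\ge4$ we have $K_0=K\ge4$ if $k\le2t$, and $K_0\ge2^t$ otherwise.

Part (ii) follows from the second bound in \eqref{eq:B} and the first bound in Theorem~\ref{thm:lower}; the upper bound is trivial for $k\le3$. Finally, taking $s=1$ gives $2^{-10t-6}\le B(t,k)\le2/\sqrt t$, which proves (iii).
\end{proof}

\begin{remark}
The two theorems also separate thresholds from each other, a question studied in \cite{ACOR}. For example, let $t'>2^{20t+14}$. For every $k$ and all large $b$, the source of Theorem~\ref{thm:lower} supports no perfect $t'$-out-of-$t'$ scheme at all for secrets of $\log^2n$ bits.
\end{remark}

\section{Extracting many bits}

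We now show that almost the full length of the secret can be extracted.

\begin{theorem}\label{thm:many}
Let $q\ge2$ be a power of two and $s$ an integer with $1\le s\le k-t+1$ and $s(q^3-1)\le t-1$. Let $0<\eta,\tau<1$, and put
$$\delta=\min\Big\{\frac2{\eta q},\ \Big(\frac6{\eta q}\Big)^{\eta s/q^2}\Big\}.$$
If a $t$-out-of-$k$ scheme is $\epsilon$-private for $\cS$, then there is a function $\mathrm{Ext}:\cX\to\{0,1\}^\ell$ with
$$\ell\ge(1-\eta)b-O(t^2+t\log(n/\tau))$$
whose output, under every $D\in\cS$, is within statistical distance $\delta+3\tau+2q^{2s}\epsilon$ of uniform.
\end{theorem}

Two choices of parameters are of interest. With $s=1$ and $q=\Theta(t^{1/3})$ we get $\delta=O(\eta^{-1}t^{-1/3})$ for all $k\ge t\ge8$. With $\eta$ fixed, $q$ the least power of two above $12/\eta$, and $s$ as large as allowed, we get $\delta=2^{-\Omega(\min\{t,k-t+1\})}$ for large $t$. By Theorem~\ref{thm:lower}, the error is thus optimal up to a constant in the exponent both when $k-t$ is fixed and when $k-t=\Omega(t)$.

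The extractor hashes most of the shares, and uses the values of the blocks to decide which shares to leave out. As before, we assume that $k=t-1+s\le2t$.

\subsection{Dividing the information among the parties}

We need a pointwise version of the chain-rule argument behind Han's inequality. Put $\lambda'=3k+\log(1/\tau)$.

\begin{lemma}\label{lem:divide}
Fix a key $x$. For all but a fraction $\tau$ of the secrets $m$, there are $\mu_1,\dots,\mu_k\in[0,b/s]$ with sum $b$ such that
\begin{equation}\label{eq:divide}
h_{x,m}(A)\ge\sum_{i\in A}(\mu_i-\lambda')\qquad\text{for all }A\subseteq[k].
\end{equation}
\end{lemma}

\begin{proof}
Write $h(i|A)=h_{x,m}(A\cup\{i\})-h_{x,m}(A)\ge0$, and let $P$ be the distribution of $y=x(m)$ for uniform $m$. For $A\subseteq A'$ and $i\notin A'$,
$$\E_m2^{h(i|A')-h(i|A)}=\E_m\frac{P(y_i|y_A)}{P(y_i|y_{A'})}\le1.$$
There are at most $2^{3k}$ such triples. By Markov's inequality, all but a fraction $\tau$ of the secrets satisfy $h(i|A')\le h(i|A)+\lambda'$ for every triple. Fix such a secret.

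For an ordering of the parties, let $\mu_i=h(i|\text{predecessors of }i)$. These numbers are non-negative and add up to $h_{x,m}([k])=b$. They satisfy \eqref{eq:divide}, as one sees by expanding $h_{x,m}(A)$ in the same order. Convex combinations over orderings keep these properties.

Since $t$ shares determine the secret, the last $s-1$ parties of an ordering have $\mu_i=0$. Given a probability vector $\nu$ on $[k]$, put the $s-1$ parties with the largest $\nu_i$ last. The other parties have $\nu_i\le1/s$, so $\sum_i\nu_i\mu_i\le b/s$. By the minimax theorem, some convex combination has $\max_i\mu_i\le b/s$.
\end{proof}

\subsection{The extractor}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We have $sq^3\le k$. Form disjoint blocks indexed by $(g,a)\in[s]\times\F_q$, with values $c_{g,a}$. The blocks with first index $g$ make up \emph{group} $g$. Given the labels, let
$$\sigma_g=\sum_{a\in\F_q}c_{g,a}.$$
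Let $O$ be the union of the $s$ blocks $(g,\sigma_g)$, and let $A=[k]\setminus O$.

We first show that omitting $O$ rarely loses much information. Fix $x$ and a secret $m$ to which Lemma~\ref{lem:divide} applies. Let $W_g$ be the sum of $\mu_i$ over the light parties of block $(g,\sigma_g)$. Fix the labels of the heavy parties, and choose the others uniformly. Then the $W_g$ are independent and lie in $[0,q^2b/s]$. If group $g$ has no light party, then $W_g=0$. Otherwise $\sigma_g$ takes each value with probability at most $2/q$, by Lemma~\ref{lem:block}. So $\E\sum_gW_g\le2b/q$.

For independent variables in $[0,J]$ whose sum has mean at most $r_0$, the Chernoff bound gives $\Pr[\text{sum}\ge r]\le(er_0/r)^{r/J}$. Together with Markov's inequality, this yields
$$\Pr\Big[\sum_gW_g>\eta b\Big]\le\delta.$$
Let $\Phi_{x,m}$ be the indicator of this event, and let $\Phi_{x,m}=1$ for the secrets excluded by Lemma~\ref{lem:divide}. Fix functions $z_i$ as given by Lemma~\ref{lem:hash}. For every key, all but a fraction $\delta+2\tau$ of the secrets now have $\Phi_{x,m}(z(x(m)))=0$. A heavy party has $\mu_i\le\lambda+\lambda'$ by \eqref{eq:divide}. So these secrets satisfy
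$$h_{x,m}(A)\ge h_0:=(1-\eta)b-k(\lambda+2\lambda').$$
Define $V(y)=(\sigma_1,\dots,\sigma_s,y_A)$, using the labels $z(y)$. For every key and uniform $m$, the values of $V(x(m))$ that have probability above $2^{-h_0}$ have total probability at most $\delta+2\tau$.

Next we hash $V$. Let $\ell=\lfloor h_0-\log((n+1)/\tau^2)\rfloor$. This is as large as claimed, and we may assume that it is positive. Let $H$ be a random function from the range of $V$ to $\{0,1\}^\ell$. Fix a key and a set $E\subseteq\{0,1\}^\ell$, and let $P$ be the distribution of $V(x(m))$. By Hoeffding's inequality,
$$\sum_{v:\,P(v)\le2^{-h_0}}P(v)\big(\one[H(v)\in E]-2^{-\ell}|E|\big)\le\tau$$
except with probability $\exp(-2\tau^22^{h_0})<2^{-n-2^\ell}$. So we can fix $H$ such that, for every key and uniform $m$, the string $H(V(x(m)))$ is within $\delta+3\tau$ of uniform.

Define $\mathrm{Ext}(x)=H(V(x(0)))$. By Lemma~\ref{lem:zero}, it remains to show that $\one[H(V(y))\in E]$ has degree at most $d$ and weight at most $q^{2s}$, for every $E$. This function equals
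$$\sum_{a\in\F_q^s}\one[H(a,y_{A(a)})\in E]\prod_{g=1}^s\one\Big[c_{g,a_g}=a_g+\sum_{a'\ne a_g}c_{g,a'}\Big],$$
where $A(a)$ is the complement of the blocks $(g,a_g)$. Expand the $g$-th factor by applying \eqref{eq:block} to block $(g,a_g)$. It becomes a sum of $q^2$ terms bounded by $1/q$, each of which ignores a party of that block. No other factor depends on this party. We obtain $q^{3s}$ terms in total, each bounded by $q^{-s}$ and each ignoring $s$ parties.
\end{proof}

\section{Future Work}

Corollary~\ref{cor:main} determines $\log B(t,k)$ up to a constant factor when $t\ge4$. The exact exponent for the majority threshold is open. For long outputs we do not know whether the error $t^{-1/3}$ can be improved to $t^{-1/2}$. We also do not know whether the one-bit exponent can be reached when $k-t$ is unbounded but much smaller than $t$.

Our extractors use hash functions chosen by the probabilistic method. It would be useful to have explicit ones for efficient schemes.

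Finally, one can ask the same question for general access structures. A minimal authorized set of size $t$ gives a $t$-out-of-$t$ scheme, so Theorems~\ref{thm:upper} and~\ref{thm:many} apply to it. We do not know which parameter of the structure governs the optimal bias.

\appendix

\section{Proof of Lemma~\ref{lem:quasi}}\label{app:quasi}

Under the uniform distribution on $\cY$ the $Q_U$ are independent and uniform. So the density of the uniform distribution on $\cY_m$ is
$$\sum_\gamma\phi_\gamma(y),\qquad\phi_\gamma(y)=(-1)^{\sum_U\langle\gamma_U,\,Q_U(y)+m\rangle},$$
where $\gamma=(\gamma_U)_U$ ranges over at most $M^{2^k}$ tuples of elements of $\F_2^b$. We have $\phi_0=1$. Fix $\gamma\ne0$ and a set $U$ with $\gamma_U\ne0$, and write $u_i=u_{U,i}$. With all other variables fixed,
$$\phi_\gamma=\pm(-1)^{\mathrm{Tr}(a\prod_{i\in U}u_i)}\qquad\text{for some }a\ne0.$$
We bound the contribution of $\phi_\gamma$ in each of the three parts.

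(a) Some $i\in U$ lies outside $T$. Averaging over $w_{U,i}$ shows that $\phi_\gamma$ is orthogonal to all functions of $y_T$.

(b) If $U\not\subseteq T\cup T'$, then $\E[\phi_\gamma gg']=0$ for the same reason. Otherwise pick $i\in U\setminus T$ and $i'\in U\setminus T'$, which are then distinct. Fix all variables except $u_i$ and $u_{i'}$. Now $g$ depends only on $u_{i'}$, the function $g'$ depends only on $u_i$, and $\phi_\gamma$ is a submatrix of a Hadamard matrix of order $2^\kappa$. Its operator norm is at most $2^{\kappa/2}$. Averaging over the fixed variables with the Cauchy-Schwarz inequality gives
$$|\E[\phi_\gamma gg']|\le\frac{2^{\kappa/2}}{2^\kappa-1}\|g\|\|g'\|.$$

(c) Call the set $Z$, and fix all variables except $(u_i)_{i\in U}$. Then $\one_Z$ is a product of indicators, each of which ignores some $u_i$. Applying the Cauchy-Schwarz inequality once for each $i\in U$, as in \cite{BNS}, gives
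$$\big|\E_u[\phi_\gamma\one_Z]\big|^{2^t}\le\E_{u,u'}(-1)^{\mathrm{Tr}(a\prod_i(u_i+u_i'))}\le\frac t{2^\kappa-1}.$$
For the last step, note that one of the first $t-1$ factors vanishes with probability at most $(t-1)/(2^\kappa-1)$. If none does, the average over the last pair is $(2^\kappa-1)^{-2}$.

For a suitable $\kappa=O_k(b+\log(1/\rho))$, summing over $\gamma\neq0$ gives (b) and $|\E^m\one_Z-\E\one_Z|\le\rho$. The latter implies (c). \qed

\section{Proof of Proposition~\ref{prop:reduction}}\label{app:reduction}

Let $f$ have bias at most $\beta$ on $\cS$. In this appendix $\sigma$ ranges over the two signs. We use a small number $\zeta\in(0,1)$, which is chosen at the end in terms of $k$ and $\beta$.

By grouping the terms of its orthogonal decomposition, any $G$ of degree at most $d$ can be written as $\sum_Tg_T(y_T)$ with $\|g_T\|\le\|G\|$. Parts (a) and (b) of Lemma~\ref{lem:quasi} therefore give
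\begin{equation}\label{eq:transfer}
\E^mG=\E G,\qquad\|\E^m_TG-\E_TG\|\le K\rho\|G\|.
\end{equation}

\subsection{Zero-mean functions and the choice of one secret}

\begin{lemma}\label{lem:dual}
There are functions $G^\sigma_m$ of degree at most $d$ with $\E G_m^\sigma=0$ and $\sum_mG^\sigma_m=0$, such that every key satisfies
\begin{equation}\label{eq:dual}
\sum_mG^\sigma_m(x(m))\ge\sigma f(x)-\beta.
\end{equation}
\end{lemma}

\begin{proof}
A distribution lies in $\cS$ exactly when all the functions $\one[x(m)_T=v]-\one[x(0)_T=v]$ have mean zero under it. Under each such distribution, $\sigma f-\beta$ has non-positive mean. By Farkas' lemma, $\sigma f-\beta$ is bounded above by a linear combination of these functions. This combination has the form in \eqref{eq:dual}, with $\sum_mG_m^\sigma=0$. The constants $\E G_m^\sigma$ add up to zero, so they can be subtracted.
\end{proof}

The next lemma shows that a single term of this sum does nearly all the work. It plays the role of the Friedgut-Kalai-Naor theorem \cite{FKN}.

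\begin{lemma}\label{lem:single}
There are a secret $m^*$ and a function $F_0:\cY_{m^*}\to\{\pm1\}$ such that, for both signs,
\begin{equation}\label{eq:sandwich}
G^\sigma_{m^*}\ge\sigma F_0-9\beta\qquad\text{on }\cY_{m^*}.
\end{equation}
Moreover, the minimum of $G^\sigma_{m^*}$ on $\cY_{m^*}$ is at most $-1+27\beta$.
\end{lemma}

\begin{proof}
For $0\le j\le M$ and a pad $p$, put
$$P_j^\sigma(p)=\sum_{m<j}G^\sigma_m(p(m)),\qquad S_j^\sigma(p)=\sum_{m\ge j}G^\sigma_m(p(m)).$$
Both have mean zero over a uniform pad, by \eqref{eq:transfer}. Call $P_j$ \emph{small} if some pad has $P_j^\sigma(p)\le4\beta$ for both signs, and likewise for $S_j$. We claim that for each $j<M$, one of $P_j$ and $S_j$ is small.

Consider the square matrix with entries $f(p,p',j,p'(j))$, whose rows are indexed by $p$ and columns by $p'$. If $p$ is uniform and $p'$ is its image under any permutation, the distribution of the key lies in $\cS$. So a matching formed of entries equal to $\sigma$ covers at most a fraction $(1+\beta)/2$ of the rows. By K\"onig's theorem, the entries equal to $\sigma$ are covered by a set $R_\sigma$ of rows and a set $C_\sigma$ of columns whose densities add up to at most $(1+\beta)/2$.

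Every entry is covered, so either $C_+\cup C_-$ contains all columns or $R_+\cup R_-$ contains all rows. Consider the first case. Then $R_+\cup R_-$ has density at most $\beta$. Let $a(p)$ be the average of row $p$. For $p\notin R_+\cup R_-$, the entries equal to $\sigma$ in this row lie in $C_\sigma$, so $|a(p)|\le\beta$. Thus $|a|$ has mean at most $2\beta$.

Averaging \eqref{eq:dual} over $p'$ gives $P_j^\sigma\ge\sigma a-\beta$. So the negative parts of $P_j^+$ and $P_j^-$ have total mean at most $4\beta$. Both functions have mean zero, so the same holds for their positive parts, and $P_j$ is small. In the second case $S_j$ is small by symmetry. This proves the claim.

The empty sums $P_0$ and $S_M$ are small. Let $m^*$ be the largest $j<M$ for which $P_j$ is small. Then $S_{m^*+1}$ is small too. Take pads $p,p'$ that witness these two facts, and set $F_0(y)=f(p,p',m^*,y)$. Then \eqref{eq:dual} gives \eqref{eq:sandwich}.

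Taking means in \eqref{eq:sandwich} shows that $|\E^{m^*}F_0|\le9\beta$. So $G^\sigma_{m^*}\ge1-9\beta$ on at least a fraction $(1-9\beta)/2$ of $\cY_{m^*}$. Its mean there is zero, so its minimum is at most $-(1-9\beta)^2/(1+9\beta)\le-1+27\beta$.
\end{proof}

From now on we write $G^\sigma=G^\sigma_{m^*}$.

\subsection{Bounding the conditional expectations}

\begin{lemma}\label{lem:cond}
Suppose that $\rho\le\zeta/(16MK^{3/2})$. Then $\|G^\sigma\|\le8\sqrt K$. Moreover, for every $T\in\cT$ there is a function $r_T\ge0$ with $\|r_T\|\le\zeta$ and
$$|\E_TG^\sigma|\le30\beta+r_T\qquad\text{for both signs.}$$
\end{lemma}

\begin{proof}
Let $N=\max_{m,\sigma}\|G_m^\sigma\|$. Fix any $m$ and $T$. Let $a_m\ge0$ be the largest number such that each of $G_m^+$ and $G_m^-$ takes a value at most $-a_m$ on $\cY_m$.

Consider the key $(p,p,m,y^*)$, where $y^*$ minimizes $G_m^\sigma$ on $\cY_m$, and $p=(T,y)$ with $y$ uniform in $\cY_0$ subject to a given value of $y_T$. For each $m'$, the tuple $p(m')$ is uniform in $\cY_{m'}$ subject to the same value. Averaging \eqref{eq:dual} gives the following inequality between functions of $y_T$:
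$$-a_m+\sum_{m'\ne m}\E_T^{m'}G^\sigma_{m'}\ge-1-\beta.$$
We have $\sum_{m'\ne m}\E_TG_{m'}^\sigma=-\E_TG_m^\sigma$. So \eqref{eq:transfer} gives
$$\E_TG_m^\sigma\le1+\beta-a_m+r^\sigma,\qquad\|r^\sigma\|\le(M-1)K\rho N.$$

Next, add the two inequalities \eqref{eq:dual} for the key $(p,p,m,y^*)$, with $y^*$ arbitrary, and average over a uniform pad $p$. This shows that $G_m^++G_m^-\ge-2\beta$ on $\cY_m$. By \eqref{eq:transfer},
$$\E_TG_m^++\E_TG_m^-\ge-2\beta-r',\qquad\|r'\|\le2K\rho N.$$
With $r=|r^+|+|r^-|+|r'|$, the last two displays give
\begin{equation}\label{eq:cond}
|\E_TG_m^\sigma|\le1+3\beta-a_m+r,\qquad\|r\|\le2MK\rho N.
\end{equation}

This holds for all $m$ and $T$. So \eqref{eq:parseval} gives $N\le\sqrt K(4+2MK\rho N)$, and hence $N\le8\sqrt K$ and $\|r\|\le\zeta$. Finally apply \eqref{eq:cond} to $m^*$, for which $a_{m^*}\ge1-27\beta$.
\end{proof}

\subsection{Passing to the product space}

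Write $G^\sigma=\sum_Tg_T^\sigma(y_T)$ with $\|g_T^\sigma\|\le8\sqrt K$. By Chebyshev's inequality there is $L$, depending only on $k$ and $\zeta$, such that all $2K$ of these functions lie in $[-L,L]$ outside a set of probability $\zeta$.

Cut $[-L,L]$ into intervals of length at most $\zeta/K$. Classify the remaining points $y$ according to the intervals that contain the numbers $g_T^\sigma(y_T)$. The number of classes is at most some $J$ that depends only on $k$ and $\zeta$, and each class has the form in Lemma~\ref{lem:quasi}(c). If $\rho\le\zeta/J$, the classes that miss $\cY_{m^*}$ have total probability at most $\zeta$.

So outside a set $Z$ of probability at most $2\zeta$, every $y$ has a partner $y'\in\cY_{m^*}$ with $|G^\sigma(y)-G^\sigma(y')|\le\zeta$ for both signs. Put $F(y)=F_0(y')$ there, and $F=1$ on $Z$. By \eqref{eq:sandwich},
\begin{equation}\label{eq:product}
\sigma F\le G^\sigma+9\beta+\xi\quad\text{on }\cY,\qquad\text{where }\xi=\zeta+\one_Z(1+|G^+|+|G^-|).
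\end{equation}
By the Cauchy-Schwarz inequality, $\E\xi\le3\zeta+16\sqrt{2K\zeta}$. Choose $\zeta$ so small that $2^k(\zeta+\E\xi)\le\beta$. The two conditions imposed on $\rho$ then hold for $\rho=\rho_0/M$, with $\rho_0$ depending only on $k$ and $\beta$.

Let $G=G^+$. Lemma~\ref{lem:cond} gives $\|\E_TG\|\le31\beta$. By \eqref{eq:product}, the negative part of $G-F$ has mean at most $10\beta$, and $\E[G-F]=-\E F\le10\beta$. So $\E|F-G|\le30\beta$.

Finally, let $|T'|\le d$, and pick $T\in\cT$ containing $T'$. Taking conditional expectations in \eqref{eq:product} and using Lemma~\ref{lem:cond}, we get
$$|\E_{T'}F|\le39\beta+\E_{T'}[r_T+\xi].$$
There are at most $2^k$ sets $T'$, so $\E\max_{T'}|\E_{T'}F|\le40\beta$. \qed

\section{Proof of Proposition~\ref{prop:boolean}}\label{app:boolean}

We use two standard facts about a multilinear polynomial $H$ of degree at most $d$ on $\{0,1\}^k$ with the uniform distribution \cite[Chapters 3 and 9]{OD}. If $H\ne0$, then $H$ is non-zero with probability at least $2^{-d}$. Also, $\|H\|_2\le3^d\|H\|_1$.

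The next lemma is an $L^1$ form of the Kindler-Safra theorem \cite{KS}. We prove it in order to have explicit constants. The induction on the number of variables follows an idea of Keller and Klein \cite{KK}.

\begin{lemma}\label{lem:round}
Let $G$ be a polynomial of degree at most $d$ on $\{0,1\}^k$, and suppose that $\theta=\E\,\mathrm{dist}(G,\mathbb Z)\le2^{-8d-6}$. Then there is a polynomial $g$ of degree at most $d$ with integer coefficients such that $\|G-g\|_1\le2\theta$.
\end{lemma}

\begin{proof}
Let $r=4d+3$, so that $\theta\le4^{-r}$. Let $f$ be $G$ rounded to a nearest integer. We use induction on $k$.

If $k\le r$, the sum of $|f-G|$ over the cube is less than $1$. Each coefficient of the multilinear polynomial of $f$ is then an integer at distance less than $1$ from the corresponding coefficient of $G$. So $f$ has degree at most $d$, and we take $g=f$.

Let $k>r$. For each variable $\omega_i$, the mean of $\mathrm{dist}(G,\mathbb Z)$ is at most $\theta$ on one of the two half-cubes. After reflecting variables, assume that this is the half $\omega_i=0$. Let $g_i$ be the polynomial given by induction on that half.

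On the subcube $\omega_i=\omega_j=0$, the integer-valued polynomial $g_i-g_j$ has $L^1$ norm at most $8\theta<2^{-d}$, so it vanishes. Thus a monomial that contains neither $\omega_i$ nor $\omega_j$ has the same coefficient in $g_i$ and in $g_j$. Since $k>d$, these coefficients define a polynomial $g$ of degree at most $d$ whose restriction to $\omega_i=0$ is $g_i$, for every $i$.

On each of these half-cubes $\Pr[f\ne g]\le\E|f-g|\le3\theta$. The first $r$ of them cover all but a fraction $2^{-r}$ of the cube. Hence
$$\Pr[f\ne g]\le2^{-r}+\tfrac32r\theta\le2^{1-r}\le9^{-d}/4.$$
Splitting according to whether $f=g$, we obtain
$$\|G-g\|_1\le\theta+\Pr[f\ne g]^{1/2}\|G-g\|_2\le\theta+\tfrac12\|G-g\|_1,$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boolean}]
Suppose that $\alpha\le2^{-10d-10}$. Let $X=(y^0,y^1)$ be two independent samples from the product space. For $\omega\in\{0,1\}^k$, let $y^\omega=(y_i^{\omega_i})_i$, and put $F_X(\omega)=F(y^\omega)$ and $G_X(\omega)=G(y^\omega)$. Then $G_X$ has degree at most $d$, and $\theta_X=\|F_X-G_X\|_1$ has mean at most $\alpha$.

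If $\theta_X\le2^{-8d-6}$, let $g_X$ be the polynomial that Lemma~\ref{lem:round} gives for $G_X$. Then $\|F_X-g_X\|_1\le3\theta_X$. The polynomial $g_X^2-1$ has degree at most $2d$ and is non-zero with probability less than $2^{-2d}$. So $g_X$ is $\{\pm1\}$-valued, and $\|F_X-g_X\|_2^2\le6\theta_X$. The Fourier coefficients of $g_X$ are multiples of $2^{-d}$ and their squares add up to $1$, so $\sum_T|\widehat g_X(T)|\le2^d$.

For all other $X$, put $g_X=0$. In both cases $\|F_X-g_X\|_2^2\le2^{8d+6}\theta_X$. Hence
$$\Delta:=\E_X\|F_X-g_X\|_2^2\le2^{-2d-4}.$$

Let $c_T=\widehat F_X(T)$, and let $\bar c_T$ be its conditional expectation given $(y_T^0,y_T^1)$. In terms of the orthogonal decomposition of $F$,
\begin{equation}\label{eq:levels}
\E c_T^2=\sum_{S\supseteq T}2^{-|S|}\|F^{=S}\|^2,\qquad\E\bar c_T^2=2^{-|T|}\|F^{=T}\|^2.
\end{equation}
To see this, expand $F$ in a product orthonormal basis that contains the constant function. A non-constant basis function $\varphi$ of coordinate $i$ becomes
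$$\frac{\varphi(y_i^0)+\varphi(y_i^1)}2+(-1)^{\omega_i}\frac{\varphi(y_i^0)-\varphi(y_i^1)}2.$$
Each of the two fractions has mean zero and squared norm $1/2$, and those arising from different $\varphi$ are orthogonal. Multiplying over the coordinates gives \eqref{eq:levels}.

A uniformly random subset of a set with more than $d$ elements has more than $d$ elements with probability at least $2^{-d-1}$. Since $g_X$ has degree at most $d$, it follows that
$$\Delta\ge\sum_{|T|>d}\E c_T^2\ge2^{-d-1}\sum_{|S|>d}\|F^{=S}\|^2.$$
As $\|F\|=1$, the quantity $W=\sum_{|T|\le d}\E\bar c_T^2$ therefore satisfies $2^{-d}-2\Delta\le W\le1$.

On the other hand, $\bar c_T$ is the average over $\omega$ of $\pm(\E_TF)(y^\omega)$. So $\E\max_{|T|\le d}|\bar c_T|\le\alpha$. Writing $c_T=\widehat g_X(T)+(c_T-\widehat g_X(T))$ and using the Cauchy-Schwarz inequality for the second part, we get
$$W=\E\sum_{|T|\le d}c_T\bar c_T\le2^d\alpha+\sqrt{\Delta W}.$$
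Thus $2^{-d}\le2\Delta+\sqrt\Delta+2^d\alpha$. The right side is less than $2^{-d}$, a contradiction.
\end{proof}

\end{document}
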